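\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\A}{\mathcal A}
\newcommand{\Lie}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}[2]{[\![#1,#2]\!]}

\begin{document}
\title[Exponentially Accurate Symmetries of KdV]{Exponentially Accurate Rational Symmetries of the KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang deformed the Olver--Nutku recursion operator and the Dorfman Hamiltonian operator to the KdV equation, with errors $O(\ep^4)$. We give an explicit recursion for every genus and bound the genus $g$ term by $C^{g+1}(2g)!$ on analytic functions with $u_x\ne0$. Truncation at a genus of order $1/\ep$ then gives a recursion operator, commuting rational symmetries and infinitely many compatible Hamiltonian operators, with errors $O(e^{-c/\ep})$. This is optimal up to the constant: on any non-injective analytic profile, no truncation satisfies the recursion operator equation with error below $e^{-C/\ep}$.
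\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the dispersive deformation of the operators ($D=\pa_x$)
\begin{equation}\label{zero}
D\frac1{v_x},\qquad D\frac1{v_x}D\frac1{v_x}D .
\end{equation}
The first is the Olver--Nutku recursion operator of the Riemann equation $v_t=vv_x$ \cite{ON}. Its powers, applied to $1$, generate symmetries that are rational in $v_x$. The second is Dorfman's Hamiltonian operator, which is compatible with $D$ \cite{Do}. The question is how much of this structure survives for the KdV equation
\begin{equation}\label{kdv}
u_t=uu_x+\frac{\ep^2}{12}u_{xxx}.
\end{equation}

The two equations are related by the quasi-Miura transformation
\begin{equation}\label{qm}
u=v+\frac{\ep^2}{24}(\log v_x)_{xx}+O(\ep^4).
\end{equation}
Chang \cite{C1} applied its genus-one part to \eqref{zero}. He proved that, modulo $\ep^4$, one obtains a recursion operator of \eqref{kdv} and a Hamiltonian operator compatible with $D$ (see \cite{C2} for a shorter proof of the Jacobi identity). He conjectured the same for higher genus, where direct computation becomes impractical.

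A good deal is known about \eqref{qm} as a formal series. Its existence to all orders, and the resulting inheritance of symmetries, go back to Baikov, Gazizov and Ibragimov \cite{BGI}. It maps the Riemann hierarchy and its Poisson pencil to those of KdV \cite{DZ}, and it has an analogue for general scalar perturbations \cite{LZ}. Dubrovin and Yang expressed its coefficients by intersection numbers \cite{DY}. Masoero and Raimondo related it, at each fixed order, to the asymptotics of solutions \cite{MR}. Invertible changes of variables preserve Lie and Schouten brackets, so the formal version of Chang's conjecture can be deduced from these works, and we do not claim it as new. That argument gives an error $C_N\ep^{2N+2}$ at genus $N$, with no control of $C_N$. It does not tell how accurate the approximate structures can be made for a given $\ep$.

Our main result answers this question. On analytic functions with $u_x\neq0$, truncation at genus $N\approx\kappa/\ep$ makes the recursion operator equation, the symmetry conditions and all Jacobi and compatibility identities hold with error
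\[ O(e^{-2\kappa/\ep}) \]
(Theorem \ref{t4}). On every non-injective analytic profile, for instance a soliton, the error in the recursion operator equation is at least $e^{-C/\ep}$ for \emph{every} $N$ (Theorem \ref{t5}). We know of no earlier bound of either kind for these operators.

The proof does not use \eqref{qm}. We find the deformed recursion operator from a commutation relation with the Magri operator, which becomes diagonal when operators are written in divergence form in the variable $u$. Three classical ideas are borrowed. They are the construction of compatible Hamiltonian operators by Lie derivatives \cite{Do}, truncation near the smallest term as in averaging theory \cite{Ne}, and the overconvergence argument behind Ostrowski's gap theorem.

Section 2 constructs the recursion operator in all genera and determines when it has finite order. Section 3 treats the Hamiltonian structures. The upper and lower bounds are proved in Sections 4 and 5, and Section 6 lists some open problems. One operator computation is left to the appendix.

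\section{The Olver--Nutku Recursion Operator in All Genera}
Let $\A=\C[u,u_x^{\pm1},u_{xx},\dots]$. We work with series $F=\sum_g\ep^{2g}F^{[g]}$ whose coefficients lie in $\A$ or in $\A[D]$, and write $F^{\le N}=\sum_{g\le N}\ep^{2g}F^{[g]}$. Let $d_X$ be the evolutionary derivation with $d_Xu=X$. Put $\ell_FX=d_XF$ and $[X,Y]=d_XY-d_YX$. The Lie derivatives of a recursion operator $R$, a skew-adjoint operator $P$ and a covector $\xi$ are
\[
\begin{gathered}
\Lie_XR=d_XR-[\ell_X,R],\qquad \Lie_XP=d_XP-\ell_XP-P\ell_X^*,\\
\Lie_X\xi=d_X\xi+\ell_X^*\xi .
\end{gathered}
\]
They obey the Leibniz rule. If $\xi$ is a variational derivative, then $\Lie_X\xi=\de\int\xi X\,dx$ \cite{Do,Ol}.

We recall some standard facts on the KdV hierarchy \cite{Di,Ma}. The Magri operator
\[E=uD+\tfrac12u_x+\tfrac{\ep^2}8D^3\]
is Hamiltonian and compatible with $D$. The Gelfand--Dickey polynomials $\Om_p=u^p/p!+O(\ep^2)$, with $\Om_0=1$ and $\Om_p=0$ for $p<0$, and the flows $Q_p=D\Om_p$ satisfy
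\begin{equation}\label{gd}
\begin{gathered}
E\Om_p=(p+\tfrac12)Q_{p+1},\qquad [Q_p,Q_q]=0,\\
\frac{\pa\Om_p}{\pa u}=\de\!\int\Om_p\,dx=\Om_{p-1}.
\end{gathered}
\end{equation}
Each monomial of $\Om_p^{[g]}$ has $p-g$ factors and $2g$ derivatives. Equation \eqref{kdv} is $u_t=Q_2$, and its recursion operator equation is $\Lie_{Q_2}R=0$.

From now on,
\[ \pa=u_x^{-1}D,\qquad f'=\pa f,\qquad f^{(j)}=\pa^jf,\qquad w=u_x^2 .\]

\begin{lemma}\label{l1}
A series of differential operators that annihilates all $\Om_p$, or all $Q_p$, is zero.
\end{lemma}
\begin{proof}
If $A\Om_p=0$ for all $p$, then the lowest coefficient $\sum_ja_j\pa^j$ of $A$ annihilates $1,u,u^2,\dots$. This gives $a_0=0$, $a_1=0,\dots$ in turn. If $AQ_p=0$ for all $p$, apply this to $AD$.
\end{proof}

Put $\gamma_{m,j}=\binom{m+2}j-\frac12\binom{m+1}{j-1}$, so that $0\le\gamma_{m,j}\le\binom{m+2}j$. Starting from $b_{0,0}=1$, with $b_{0,m}=0$ for $m>0$ and $b_{g,-1}=0$, define
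\begin{equation}\label{rec}
\begin{split}
4(2k+1)\,b_{g+1,k}={}&w\,b_{g,k-1}'-(k-\tfrac12)\,w'\,b_{g,k-1}\\
&-\sum_{l\ge0}\sum_{i=0}^l\binom li\gamma_{k+l,\,l+i+3}\bigl(w^{(l+i+3)}b_{g,k+l}\bigr)^{(l-i)} .
\end{split}
\end{equation}
Only terms with $i\le k-1$ contribute. By induction, for $g\ge1$ we have $b_{g,m}=0$ unless $1\le m\le g$. Also, $b_{g,m}$ is a polynomial in $w,w',\dots$ in which each monomial has $g$ factors and $3g-2m$ derivatives. Define the operators
\begin{equation}\label{def}
T=\sum_{g,m}\ep^{2g}\,\pa^m\circ b_{g,m}\circ\pa^m,\qquad H=T\circ\frac1{u_x},\qquad R=DH .
\end{equation}
The first coefficients are
\[
b_{1,1}=-\frac{w'}{24},\qquad b_{2,1}=\frac{w'w'''}{576},\qquad b_{2,2}=\frac{3w'^2-2ww''}{960}.
\]

\begin{theorem}\label{t1}
(i) $H^*=H$ and $DHE-EHD=D$.

(ii) $HQ_p=\Om_{p-1}$ for all $p$, and $R$ is the only series with $RQ_p=Q_{p-1}$ for all $p$.

(iii) $\Lie_{Q_p}R=0$ for all $p$.

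(iv) $R^{[g]}$ has order exactly $2g+1$. Its leading coefficient is
\[ r_g=\frac{\pa^g(1/u_x)}{4^g(2g+1)!!}.\]
\end{theorem}
\begin{proof}
Part (i) is proved in the appendix.

(ii) The identity $HQ_p=\Om_{p-1}$ is trivial for $p\le0$. If it holds for some $p\ge0$, then (i) and \eqref{gd} give
\[(p+\tfrac12)DHQ_{p+1}=DHE\Om_p=Q_p+E\Om_{p-1}=(p+\tfrac12)Q_p .\]
So $HQ_{p+1}-\Om_p$ has constant coefficients. The coefficient of $\ep^0$ is zero. The coefficient of $\ep^{2g}$ is homogeneous of degree $2g$ for the grading $\deg D^ju=j$, so it also vanishes for $g\ge1$. Uniqueness follows from Lemma \ref{l1}.

(iii) We have $(\Lie_{Q_p}R)Q_q=[Q_p,Q_{q-1}]-R[Q_p,Q_q]=0$, and Lemma \ref{l1} applies.

(iv) The coefficient of $D^{2g+1}$ is $r_g=u_x^{-2g-1}b_{g,g}$. For $k=g+1$ the double sum in \eqref{rec} vanishes, and \eqref{rec} reads $4(2g+3)r_{g+1}=r_g'$.
\end{proof}

The full transformation \eqref{qm} has coefficients in $\A$ and takes $D(v^p/p!)$ to $Q_p$ \cite{DZ}. The image of $Dv_x^{-1}$ therefore sends $Q_p$ to $Q_{p-1}$. By (ii) this image is $R$, so $R^{\le1}$ is the operator of \cite{C1}.

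The rational symmetries are $\si_k=R^k1$. For example, $w'=2u_{xx}$ gives
\[
\si_1=D\Bigl(\frac1{u_x}+\frac{\ep^2}{12}\Bigl(\frac{2u_{xx}u_{xxx}}{u_x^4}-\frac{3u_{xx}^3}{u_x^5}\Bigr)\Bigr)+O(\ep^4),
\]
in agreement with \cite{C1}. For $k,l\ge0$ we have
\begin{equation}\label{sym}
[\si_k,Q_p]=Q_{p-k-1},\qquad \Lie_{\si_k}R=0,\qquad[\si_k,\si_l]=0 .
\end{equation}
Indeed, (iii) gives $[\si_k,Q_p]=R^k[1,Q_p]=Q_{p-k-1}$. Hence $\Lie_{\si_k}R$ annihilates every $Q_p$ and is zero. Finally $[\si_k,\si_l]=R^l[\si_k,1]=0$, because $\si_k$ does not contain undifferentiated $u$. In particular, the $\si_k$ with $k\ge1$ are commuting symmetries of \eqref{kdv}.

The operator $H$ also has a closed form, in terms of the string equation $x=\sum_mc_m\Om_m$. When the sum is finite, this is an equation of the Painlev\'e I hierarchy \cite{Ta}.

\begin{theorem}\label{t2}
Let $u\in\C[[x,\ep^2]]$, and suppose that $u_0=u|_{\ep=0}$ has a simple zero at $x=0$. There are unique $c_m\in\C[[\ep^2]]$ with $x=\sum_{m\ge0}c_m\Om_m[u]$, and
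\[H[u]=\sum_{m\ge0}c_m\,\ell_{\Om_m}[u].\]
For $n\ge0$, the operator $H[u]$ has order at most $2n$ if and only if $c_m=0$ for all $m>n+1$.
\end{theorem}
\begin{proof}
For $m\ge3g$, $\Om_m^{[g]}$ is divisible by $u^{m-3g}$. So the sums converge $(x,\ep)$-adically. Since $\Om_m[u]=u_0^m/m!+O(\ep^2)$, the $c_m$ exist and are unique.

The polynomial $\ell_{\Om_p}Q_m-\ell_{\Om_m}Q_p$ has no constant term, and its $x$-derivative is $[Q_m,Q_p]=0$. Hence it is zero. Applying $\ell_{\Om_p}D$ to the string equation now gives $\Om_{p-1}=\sum_mc_m\ell_{\Om_m}Q_p$. The proof of Lemma \ref{l1} also works over $\C[[x]]$, and the formula follows from Theorem \ref{t1}(ii).

The order of $\ell_{\Om_m}$ is $2m-2$, which proves the ``if'' part. Conversely, by \eqref{gd}, the coefficient of $D^{2k}$ in $\ell_{\Om_m}$ for $m>k$ is
\[\frac{\ep^{2k}}{4^k(2k+1)!!}\,\frac{u^{m-k-1}}{(m-k-1)!}+O(\ep^{2k+2}).\]
Take $k=n+1$, and suppose that $\ep^\nu$ is the lowest power occurring in the $c_m$ with $m>k$. Then the coefficient of $\ep^{\nu+2k}D^{2k}$ in $H[u]$ is a nonzero power series in $u_0$.
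\end{proof}

Thus $H$ is the Hessian of the action $\sum_mc_m\int\Om_{m+1}dx$, with the $c_m$ held fixed. It has finite order exactly on formal solutions of the Painlev\'e I hierarchy.

\section{Hamiltonian Structures of the Rational Symmetries}
Put $J_k=R^{2k}D$. These operators are skew-adjoint because $H^*=H$. We have $J_0=D$, and
\[J_1=DHDHD\]
is the deformed Dorfman operator. Put also $\xi_n=(HD)^{2n}x$ and
\[
I_0=\int xu\,dx,\qquad I_n=\sum_{g\ge0}\frac{\ep^{2g}}{1-g-2n}\int u\,\xi_n^{[g]}\,dx\quad(n\ge1).
\]
We write $\Sch{\cdot}{\cdot}$ for the Schouten bracket.

\begin{theorem}\label{t3}
(i) The operators $E,J_0,J_1,J_2,\dots$ are Hamiltonian and pairwise compatible.

(ii) $Q_p=J_k\,\de\int\Om_{p+2k+1}dx$ for all $k\ge0$, and $\si_{2n}=J_k\,\de I_{n-k}$ for $0\le k\le n$.
\end{theorem}
\begin{proof}
(i) Since $R^*=-HD$ and $HD\Om_p=\Om_{p-1}$,
\[\Lie_{\si_k}\Om_p=\de\int\Om_p\,R^k1\,dx=(-1)^k\de\int\Om_{p-k}\,dx=(-1)^k\Om_{p-k-1}.\]
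With \eqref{gd} and \eqref{sym}, the Leibniz rule gives
\[
(\Lie_{\si_k}D)\Om_p=(1-(-1)^k)Q_{p-k-1},\qquad(\Lie_{\si_{2k}}E)\Om_p=(2k+1)Q_{p-2k}.
\]
By Lemma \ref{l1},
\begin{equation}\label{lie}
\Lie_{\si_{2k}}D=0,\qquad\Lie_{\si_{2k+1}}D=2J_{k+1},\qquad\Lie_{\si_{2k}}E=(2k+1)J_k .
\end{equation}
A Lie derivative is a derivation of the Schouten bracket. Differentiating $\Sch DD=0$ and $\Sch EE=0$ thus gives $\Sch D{J_k}=\Sch E{J_k}=0$. For $l\ge1$, \eqref{sym} and \eqref{lie} give $\Lie_{\si_{2l-1}}J_k=2J_{k+l}$. Hence
\[0=\Lie_{\si_{2l-1}}\Sch D{J_k}=2\Sch{J_l}{J_k}+2\Sch D{J_{k+l}}=2\Sch{J_l}{J_k}.\]

(ii) The first formula follows from Theorem \ref{t1}(ii). For the second, $\si_{2n}=J_k\xi_{n-k}$, so it suffices to show that $\xi_n=\de I_n$. This is clear for $n=0$. For $n\ge1$, the first identity in \eqref{lie} reads $D(\ell_{\xi_n}-\ell_{\xi_n}^*)D=0$. So $\ell_{\xi_n}$ is self-adjoint. As $\xi_n^{[g]}$ is homogeneous of degree $-g-2n$ under rescaling of $u$, Euler's identity gives $\de\int u\,\xi_n^{[g]}dx=(1-g-2n)\xi_n^{[g]}$.
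\end{proof}

\section{Exponential Accuracy}
We first estimate the coefficients \eqref{rec}. Consider polynomials $P$ in the letters $w^{(j)}$ and $f^{(j)}$. Let $\nu(P)$ be obtained by replacing each coefficient by its absolute value, and each $w^{(j)}$ or $f^{(j)}$ by $j!$. This is a submultiplicative norm. Call the number of factors plus the number of derivatives the \emph{size} of a monomial. If all monomials of $P$ have size at most $s$, then $\nu(P')\le s\,\nu(P)$. The size of $b_{g,m}$ is $4g-2m$.

\begin{lemma}\label{l2}
For $g\ge1$ we have $\nu(T^{[g]}f)\le(6g^2)^g$.
\end{lemma}
\begin{proof}
Put $\alpha_{g,m}=m!\,\nu(b_{g,m})$ and fix an integer $G\ge1$. We claim that
\begin{equation}\label{alpha}
\alpha_{g,m}\le(6G^2)^g(10G)^{-m}\qquad(0\le g\le G).
\end{equation}
This holds for $g=0$. Assume it for some $g<G$, and let $1\le k\le g+1$.

The first two terms on the right of \eqref{rec} have total norm at most $4G\,\nu(b_{g,k-1})$. In the double sum put $m=k+l$ and $j=l+i+3$. Only $m\le G-1$ and $i\le k-1$ occur, so
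\[
\gamma_{m,j}\,j!\le\frac{(m+2)!}{(k-1-i)!}\le\frac{2G^2\,m!}{(k-1)!}\,G^i .
\]
Each of the $l-i$ differentiations costs a factor of at most $4G$, and $\sum_i\binom liG^i(4G)^{l-i}=(5G)^l$. Multiplying \eqref{rec} by $k!/(8k+4)\le(k-1)!/8$, we obtain
\[
\begin{split}
\alpha_{g+1,k}&\le\frac G2\,\alpha_{g,k-1}+\frac{G^2}4\sum_{l\ge0}(5G)^l\alpha_{g,k+l}\\
&\le\Bigl(5G^2+\frac{G^2}2\Bigr)(6G^2)^g(10G)^{-k}.
\end{split}
\]
This proves \eqref{alpha}.

Now take $G=g$. We have $T^{[g]}f=\sum_{m=1}^g(b_{g,m}f^{(m)})^{(m)}$, and $b_{g,m}f^{(m)}$ has size $4g-m+1$. Therefore
\[\nu(T^{[g]}f)\le\sum_{m=1}^g(4g)^m\alpha_{g,m}\le(6g^2)^g\sum_{m\ge1}(2/5)^m\le(6g^2)^g.\qedhere\]
\end{proof}

Let $F(f_1,\dots,f_s)$ be a multilinear differential operator with coefficients in $\A$. The case $s=0$ is allowed. For $M\ge1$ and $0<r\le1$, let $\|F\|_{M,r}$ be the supremum of $|F|$ at $x=0$, over all $u,f_1,\dots,f_s$ holomorphic in $|x|<r$ with
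\begin{equation}\label{class}
|u|\le M,\qquad M^{-1}\le|u_x|\le M,\qquad|f_i|\le1 .
\end{equation}
It is finite by Cauchy's estimates. Since $F$ does not contain $x$, the same number bounds $F$ at the centre of any disc of radius $r$ on which \eqref{class} holds.

\begin{lemma}\label{l3}
Consider the operations of multiplication, substitution of one operator into an argument of another, application of $D$, linearization in $u$, and taking the adjoint in one argument. For each of them, the norm $\|\cdot\|_{M,r}$ of the result is at most $C(M,r)$ times the product of the norms $\|\cdot\|_{2M,r/4}$ of the inputs. The constant does not depend on the orders of the inputs.
\end{lemma}
\begin{proof}
Under \eqref{class}, each input is bounded by its norm $\|\cdot\|_{2M,r/4}$ throughout $|x|\le3r/4$. This settles multiplication and substitution. It also settles $D$, by Cauchy's estimate.

If $|f|\le1$ on $|x|<r$ and $|z|\le r/(4M)$, then $u+zf$ satisfies \eqref{class} on $|x|<r/4$ with $2M$ in place of $M$. Cauchy's estimate in $z$ then bounds the linearization.

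For an operator $A$, integration by parts gives
\[(A^*f)(0)=\frac1{2\pi i}\oint_{|x|=r/2}f\cdot A(1/x)\,dx .\]
The function $1/x$ is bounded by $4/r$ on the discs of radius $r/4$ centred on the contour. This bounds the adjoint.
\end{proof}

We regard the Schouten bracket as the bilinear differential operator defined by
\[
\int f_3\,\Sch P{\tilde P}(f_1,f_2)\,dx=\sum_{\rm cyclic}\int f_1\bigl((d_{Pf_2}\tilde P)f_3+(d_{\tilde Pf_2}P)f_3\bigr)dx .
\]
Like the Lie bracket and $\Lie_XR$, it is built from a fixed number of sums and operations of Lemma \ref{l3}.

\begin{theorem}\label{t4}
(i) For all $g\ge0$,
\[\|H^{[g]}\|_{M,r}\le M\,(223\,M^5r^{-3})^g\,(2g)!\,.\]

(ii) Fix $M,r$ and $n\ge1$. There are $\kappa_0,C>0$ with the following property. If $0<\ep\le\kappa\le\kappa_0$ and $N=\lfloor\kappa/\ep\rfloor$, then each of
\[
\begin{gathered}
\Lie_{Q_2}R^{\le N},\qquad[Q_2,\si_k^{\le N}],\qquad[\si_k^{\le N},\si_l^{\le N}]\qquad(1\le k,l\le n),\\
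\Sch{J_k^{\le N}}{J_l^{\le N}},\qquad\Sch E{J_k^{\le N}}\qquad(0\le k,l\le n)
\end{gathered}
\]
has norm $\|\cdot\|_{M,r}$ at most $Ce^{-2\kappa/\ep}$.
\end{theorem}
\begin{proof}
(i) The case $g=0$ is clear. Cauchy's estimate, applied $j$ times on discs whose radii decrease by $r/j$, gives
\[|(\pa^jf)(0)|\le(Mj/r)^j\sup|f|\le j!\,(eM/r)^j\sup|f| .\]
Apply this to $w$, which is bounded by $M^2$, and to $f/u_x$, which is bounded by $M$. Each monomial of $T^{[g]}f$ has $g$ factors $w$ and $3g$ derivatives. So Lemma \ref{l2} gives
\[\|H^{[g]}\|_{M,r}\le M\,(6e^3M^5r^{-3})^g\,g^{2g}.\]
Finally, $g^{2g}\le(e/2)^{2g}(2g)!$ and $\frac32e^5<223$.

(ii) Call a series $F$ \emph{Gevrey} if for all $M,r$ there is $C$ with $\|F^{[g]}\|_{M,r}\le C^{g+1}(2g)!$ for all $g$. Since $(2a)!\,(2b)!\le(2a+2b)!$, the operations of Lemma \ref{l3} preserve this class. By (i), the series $R$, $\si_k$ and $J_k$ are Gevrey. So are the polynomials $Q_2$ and $E$, which equal their truncations because $N\ge1$.

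Each expression in the theorem has the form $\mathcal B(F^{\le N},\tilde F^{\le N})$, where $\mathcal B$ is bilinear and $F,\tilde F$ are Gevrey. Moreover $\mathcal B(F,\tilde F)=0$, by Theorems \ref{t1} and \ref{t3} and by \eqref{sym}. Hence the expression equals
\[\sum_{a,b\le N,\ a+b>N}\ep^{2(a+b)}\,\mathcal B(F^{[a]},\tilde F^{[b]}).\]
By Lemma \ref{l3} there is $C_1=C_1(M,r,n)$ such that, for $a,b\le N$,
\[\|\mathcal B(F^{[a]},\tilde F^{[b]})\|_{M,r}\le C_1^{a+b+1}(2a)!\,(2b)!\le C_1(4C_1N^2)^{a+b}.\]
Choose $\kappa_0$ with $4C_1\kappa_0^2=e^{-2}/2$. As $N\ep\le\kappa_0$, the norm of the sum is at most
\[C_1\sum_{s>N}(s+1)2^{-s}e^{-2s}\le2C_1e^{-2(N+1)}\le2C_1e^{-2\kappa/\ep}.\qedhere\]
\end{proof}

For $N=1$, the expressions $\Lie_{Q_2}R^{\le N}$, $\Sch{J_1^{\le N}}{J_1^{\le N}}$ and $\Sch{J_0}{J_1^{\le N}}$ are the ones shown in \cite{C1} to be $O(\ep^4)$.

\section{Optimality of the Exponential Error}
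Let $u$ be holomorphic on a connected open set $U\subset\C$. Suppose that $U$ contains a closed disc $|x-x_0|\le r$, with $r\le1$, on which $u_x\ne0$. Define
\[\Delta_N(\ep)=\sup\bigl|\bigl((\Lie_{Q_2}R^{\le N})f\bigr)(y)\bigr| ,\]
where $|y-x_0|\le r/2$ and $f$ is holomorphic with $|f|\le1$ on $|x-x_0|<r$.

\begin{theorem}\label{t5}
(i) If $u$ is not injective on $U$, there is $c>0$ such that for all $N\ge0$ and $\ep>0$,
\[\Delta_N(\ep)\ge(c\ep)^{2N+2}(2N+2)!\ge e^{-1/(c\ep)} .\]

(ii) For $u=x^2/2$ and all $k\ge1$, $N\ge0$, $\ep>0$, we have at $x=1$
\[\bigl|[Q_2,\si_k^{\le N}]\bigr|\ge\tfrac23\,\ep^{2N+2}(2N+2)!\ge\tfrac23\,e^{-1/\ep}.\]
\end{theorem}
\begin{proof}
In both parts the last inequality is $t^nn!\ge e^{-1/t}$ for $t>0$, which follows from the exponential series.

(i) Choose a closed disc $V$, with centre $u(x_0)$ and radius $\rho\le1$, near which $u$ has a holomorphic inverse branch $X$ with $X(V)\subset\{|x-x_0|\le r/2\}$. Put $\mu_n=\max_V|X^{(n)}|/n!$. We first show that
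\begin{equation}\label{mu}
\inf_{n\ge2}\mu_n^{1/n}>0 .
\end{equation}
If some $\mu_n$ is zero, then $X$ is a polynomial. In that case $X(u(x))=x$ on all of $U$, and $u$ is injective. So if \eqref{mu} fails, then $\mu_n^{1/n}\to0$ along a sequence $n\to\infty$.

Let $p_n$ be the Taylor polynomial of $X$ at $u(x_0)$ of degree less than $n$. Put $\phi_n(x)=p_n(u(x))-x$, which is holomorphic on $U$. Taylor's formula gives $|\phi_n|\le\mu_n\rho^n$ on $X(V)$, a set with nonempty interior. Cauchy's estimates for the coefficients of $p_n$ give $|\phi_n|\le C_K^n$ on each compact $K\subset U$. By the three circles theorem, applied along chains of discs, $|\phi_n|^{1/n}\to0$ along the sequence at every point of $U$. Thus $p_n(u(x))\to x$ on $U$, and again $u$ is injective. This proves \eqref{mu}.

Since $\Lie_{Q_2}R=0$ order by order,
\[\Lie_{Q_2}R^{\le N}=\frac{\ep^{2N+2}}{12}\bigl(d_{u_{xxx}}R^{[N]}-[D^3,R^{[N]}]\bigr).\]
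By Theorem \ref{t1}(iv), this operator has order at most $2N+3$. As $1/u_x=X'(u)$, its coefficient of $D^{2N+3}$ is
\[-\frac{\ep^{2N+2}}4Dr_N=-\frac{\ep^{2N+2}\,u_x\,X^{(N+2)}(u)}{4^{N+1}(2N+1)!!}.\]
Choose $y\in X(V)$ at which $|X^{(N+2)}(u(y))|=\mu_{N+2}(N+2)!$, and take $f=((x-y)/2r)^{2N+3}$. Only the top derivative of $f$ survives at $y$. Using $(2N+1)!!\le2^{N+1}(N+1)!$, we get
\[\Delta_N(\ep)\ge\frac{\ep^{2N+2}\,|u_x(y)|\,\mu_{N+2}\,(2N+3)!}{8^{N+1}(2r)^{2N+3}}.\]
Since $|u_x|$ is bounded below on the disc, \eqref{mu} gives the claim.

(ii) Here $w=2u$. So \eqref{rec} gives $b_{g,g}=(-1/4)^g/(2g+1)$, and all other $b_{g,m}$ vanish. That is,
\[HD=\frac2\ep\arctan\frac{\ep\pa}2,\qquad\pa=\frac1xD .\]
Put $n=2N+k$. From $\si_k=D(HD)^kx$ we obtain $\si_k^{[N]}=(-1/4)^Na\,D\pa^nx$. Here $a$ is the coefficient of $z^N$ in $(\sum_gz^g/(2g+1))^k$, so $a\ge1/(2N+1)$. Since $u_{xxx}$ vanishes identically,
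\[[Q_2,\si_k^{\le N}]=\frac{\ep^{2N+2}}{12}[u_{xxx},\si_k^{[N]}]=-\frac{\ep^{2N+2}}{12}D^3\si_k^{[N]} .\]
Now $\pa^nx=(-1)^{n-1}(2n-3)!!\,x^{1-2n}$ and $n\ge2N+1$. So at $x=1$,
\[|D^4\pa^nx|=4n(n+1)(2n+1)!!\ge2^{n+2}n\,(n+1)!\ge8\cdot4^N(2N+1)(2N+2)!\,.\]
Substituting this gives the claim.
\end{proof}

The hypothesis of (i) holds for every non-constant real analytic profile on $\mathbb R$ that is periodic or tends to zero at $\pm\infty$. It also holds for every non-constant meromorphic function on $\C$ other than a M\"obius map. For all such $u$, Theorems \ref{t4} and \ref{t5} give constants $c,C>0$ with
\[ e^{-C/\ep}\le\inf_{N\ge0}\Delta_N(\ep)\le e^{-c/\ep}\]
for all small $\ep>0$.

\section{Concluding Remarks}
The errors $O(\ep^4)$ in the two theorems of \cite{C1} have been replaced by exponentially small errors, for an infinite family of compatible Hamiltonian operators. For the recursion operator and the symmetries, truncation can do no better in general. The following questions remain open.
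\begin{itemize}
\item The constants in the upper and lower exponents do not match. We have not determined the exact rate for a given profile.
\item The lower bounds concern truncations. They do not exclude exact nonlocal operators obtained by resummation, and Borel summability of $H$ is a natural question.
\item The polytropic gas system also has a third-order Hamiltonian operator \cite{ON}. We have no analogue of \eqref{rec} or of Lemma \ref{l2} for several components.
\end{itemize}

\appendix
\section{Proof of Theorem \ref{t1}(i)}
Products of $\pa$ with functions denote compositions here. The anti-involution $A^\dagger=u_x^{-1}A^*u_x$ fixes functions and sends $\pa$ to $-\pa$. Thus $T^\dagger=T$, and $H^*=u_x^{-1}T^*=H$.

We have $D=u_x\pa$ and
\[uD+\tfrac12u_x=u_x(u\pa+\tfrac12)=u_x(\pa u-\tfrac12).\]
After division by $u_x$, the relation $DHE-EHD=D$ becomes
\begin{equation}\label{A1}
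\pa[T,u]\pa+\tfrac12(\pa T+T\pa)=\pa+\frac{\ep^2}8(Y-Y^\dagger),\qquad Y=\pa D^2T\pa .
\end{equation}
For a function $c$, put $\langle c\rangle_k=\pa^k(\pa c+c\pa)\pa^k$. Since $[\pa^k,u]=k\pa^{k-1}$, the left side of \eqref{A1} is
\begin{equation}\label{A2}
\sum_{g,k}\ep^{2g}(k+\tfrac12)\langle b_{g,k}\rangle_k .
\end{equation}
Its $\ep^0$ term is $\frac12\langle1\rangle_0=\pa$, as required.

Next, $D^2=w\pa^2+\frac12w'\pa$ and $f\pa^n=\sum_j(-1)^j\binom nj\pa^{n-j}f^{(j)}$. So a term $\pa^mb\,\pa^m$ of $T$ contributes to $Y$ the operator
\[\sum_{j=0}^{m+2}(-1)^j\gamma_{m,j}\,Z_j(w^{(j)}b),\qquad Z_j(c)=\pa^{m+3-j}c\,\pa^{m+1}.\]
Directly,
\[Z_0-Z_0^\dagger=\langle c'\rangle_{m+1},\qquad Z_1-Z_1^\dagger=\langle c\rangle_{m+1},\qquad Z_2-Z_2^\dagger=0 .\]
As $\gamma_{m,0}=1$ and $\gamma_{m,1}=m+\frac32$, the terms $j\le2$ contribute
\[\bigl\langle wb'-(k-\tfrac12)w'b\bigr\rangle_k,\qquad k=m+1,\]
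to $Y-Y^\dagger$.

For $j\ge3$, let $\lambda$ be left composition with $\pa$, and let $\mu$ be right composition with $-\pa$. These maps commute, and
\[(\lambda+\mu)c=c',\qquad(-\lambda\mu)^k(\lambda-\mu)c=\langle c\rangle_k .\]
We have
\[Z_j-Z_j^\dagger=(-1)^{j-1}(-\lambda\mu)^{m+3-j}(\lambda^{j-2}-\mu^{j-2})c .\]
The classical identity
\[\lambda^n-\mu^n=(\lambda-\mu)\sum_{0\le2i\le n-1}\binom{n-1-i}i(\lambda+\mu)^{n-1-2i}(-\lambda\mu)^i\]
then gives
\[Z_j-Z_j^\dagger=(-1)^{j-1}\sum_{0\le2i\le j-3}\binom{j-3-i}i\bigl\langle c^{(j-3-2i)}\bigr\rangle_{m+3-j+i}.\]
With $l=j-3-i$ and $k=m-l$, these terms produce the double sum in \eqref{rec}, including its minus sign.

By \eqref{rec}, the coefficient of $\ep^{2g}$ in $Y-Y^\dagger$ is therefore $\sum_k4(2k+1)\langle b_{g+1,k}\rangle_k$. Comparison with \eqref{A2} proves \eqref{A1}.\qed

\end{document}
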